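\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vep}{\varepsilon}
\newcommand{\MF}{\mathrm{MF}}

\begin{document}
\title{On partial sums of unimodular power series\\ and the Rudin--Shapiro constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flatness conjectures of Erd\H{o}s, Turyn and Newman fail for individual polynomials. We prove them for the partial sums of any single power series with unimodular coefficients. We also show that the Rudin--Shapiro constant $\sqrt6$ is not the smallest possible for a sequence of signs.
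\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. In 1957, Erd\H{o}s \cite{Erd} asked whether there is $c>0$ such that every polynomial
\[
P_N(\theta)=\sum_{1\le n\le N}a_ne(n\theta),\qquad |a_n|=1,\quad N\ge2,
\]
satisfies $\|P_N\|_\infty\ge(1+c)\sqrt N$. For coefficients $\pm1$ this problem has two classical companions. The conjecture of Turyn (see \cite{DL}, and \cite{Go} for Golay's quantitative form) says that the \emph{merit factor}
\[
\MF(P_N):=\frac{N^2}{\|P_N\|_4^4-N^2}
\]
is bounded. The conjecture of Newman \cite{Ne} says that $\|P_N\|_1\le(1-c)\sqrt N$. Kahane \cite{Ka} answered Erd\H{o}s's question by constructing \emph{ultraflat} polynomials, for which $|P_N|/\sqrt N\to1$ uniformly. Ultraflat polynomials with coefficients $\pm1$ were recently obtained by OpenAI \cite{OA1}, \cite{OA2}, so all three statements are false.

In these constructions the coefficients are chosen anew for each $N$. The older examples of Hardy and Littlewood \cite{HL} and of Shapiro and Rudin \cite{Sh}, \cite{Ru} are different: there, \emph{one} sequence $a=(a_n)_{n\ge1}$ serves for all $N$. This leads to the quantities
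\[
C(a):=\limsup_{N\to\infty}\frac{\|P_N\|_\infty}{\sqrt N},\qquad
C_\pm:=\inf\bigl\{C(a):\ a\in\{-1,1\}^{\N}\bigr\}.
\]
Balister \cite{Ba} proved that the Rudin--Shapiro sequence satisfies $\|P_N\|_\infty\le\sqrt{6N-2}-1$, with equality infinitely often, so that its constant is $\sqrt6=2.449\ldots$ In the other direction, Erd\'elyi \cite{Er2} proved that the partial sums of one unimodular series cannot form an ultraflat sequence. His theorem concerns two-sided uniform flatness and does not exclude $C(a)=1$. As far as we know, the best bounds available were $1\le C_\pm\le\sqrt6$.

We show that neither bound is sharp, and that the three conjectures become true once the coefficients are fixed.

\vspace{2ex}
\noindent{\bf Main Theorem.} {\em There is an absolute constant $c>0$ such that every sequence $a$ of complex numbers of modulus one satisfies
\begin{equation}\label{main1}
C(a)\ge\frac2{\sqrt3},\qquad
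\liminf_{N\to\infty}\MF(P_N)\le5,\qquad
\liminf_{N\to\infty}\frac{\|P_N\|_1}{\sqrt N}\le1-c.
\end{equation}
On the other hand, there is a sequence $a\in\{-1,1\}^\N$ with
\begin{equation}\label{main2}
C(a)<2.38.
\end{equation}
Finally, for an infinite set $\mathcal N\subset\N$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] some sequence of signs has ultraflat partial sums along $\mathcal N$;
\item[\rm(b)] some unimodular sequence satisfies $\|P_N\|_1/\sqrt N\to1$ along $\mathcal N$;
\item[\rm(c)] for each $\vep>0$, only finitely many pairs $M,N\in\mathcal N$ satisfy $1+\vep\le N/M\le1/\vep$.
\end{itemize}}
\vspace{2ex}

Thus $1.15<C_\pm<2.38$. We do not determine the exact value of $C_\pm$. Each of the inequalities \eqref{main1} implies Erd\'elyi's theorem. The bound on the merit factor is close in spirit to the lower bounds for the correlation measure in \cite{AKMMR}, which can be derived from Welch's inequality \cite{Sc}. Our proof uses an exact identity instead.

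The proof of \eqref{main1} does not depend on \cite{OA1}, \cite{OA2}. The proof of \eqref{main2} uses two results of \cite{OA1}, stated as Theorem~\ref{t:OA}. The implication (c)$\Rightarrow$(a) uses the main theorem of \cite{OA2}.

Section~\ref{s:partial} contains two relations between partial sums of different lengths. In Section~\ref{s:blocks} we describe the blocks from which the sequence in \eqref{main2} is made. The Main Theorem is proved in Section~\ref{s:proof}. In Section~\ref{s:further} we express $C_\pm$ as the infimum of a family of finite problems.

\section{Partial sums of different lengths}\label{s:partial}

\subsection{An identity for autocorrelations}

Write $|P_N(\theta)|^2=\sum_hc_N(h)e(h\theta)$, so that $c_N(h)=0$ for $|h|\ge N$.

\begin{Prop}\label{p:identity}
For all complex $a_1,\ldots,a_X$,
\[
\Bigl\|\sum_{N\le X}|P_N|^2\Bigr\|_2^2=\sum_{N\le X}\sum_h\bigl(2X-2N+1+|h|\bigr)\,|c_N(h)|^2.
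\]
\end{Prop}

\begin{proof}
Both sides are linear combinations of the products $a_{n_1}\overline{a_{n_2}}\,\overline{a_{n_3}}a_{n_4}$ with $n_1-n_2=n_3-n_4$ and $1\le n_i\le X$. Put $h=n_1-n_2$, $k=n_1-n_3$ and $Y=X+1-\max_in_i$. Since $\max(n_1,n_2)-\max(n_3,n_4)=k$, the coefficient on the left is
\[
\bigl(X+1-\max(n_1,n_2)\bigr)\bigl(X+1-\max(n_3,n_4)\bigr)=Y(Y+|k|).
\]
On the right we sum over $\max_in_i\le N\le X$ and obtain $Y(Y+|h|)$. Exchanging $n_2$ and $n_3$ preserves the product and $Y$, and it exchanges $h$ and $k$.
\end{proof}

\begin{Cor}\label{c:identity}
If $|a_n|=1$ for all $n$, then
\[
\sum_{N\le X}\sum_{h\ne0}\bigl(2X-2N+1+|h|\bigr)|c_N(h)|^2\ge\frac{(X-1)X(X+1)(X+2)}{12}.
\]
\end{Cor}

\begin{proof}
The left side of the identity is at least $(\sum_{N\le X}N)^2$. Subtract the contribution $\sum_{N\le X}(2X-2N+1)N^2$ of $h=0$.
\end{proof}

\subsection{Local limits}

An ultraflat polynomial has a well-defined angular speed at each point, studied in \cite{QS} and \cite{Er1}. We use a form of this fact that needs only flatness in mean: at scale $1/N$, a flat polynomial looks like a single exponential.

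\begin{Prop}\label{p:local}
Let $N_j\to\infty$ and $M_j/N_j\to\rho\in(0,1)$. For each $j$, let $P_{M_j}$ and $P_{N_j}$ be partial sums of the same unimodular sequence, which may depend on $j$. Then $\|P_{M_j}\|_1/\sqrt{M_j}$ and $\|P_{N_j}\|_1/\sqrt{N_j}$ do not both tend to $1$.
\end{Prop}

\begin{proof}
Suppose that they do. Note that $\bigl\||P_N|/\sqrt N-1\bigr\|_2^2=2-2\|P_N\|_1/\sqrt N$. Fix $0<\eta<\rho/5$ and a Schwartz function $k$ whose Fourier transform is supported in $[-\eta,\eta]$ and satisfies $|\widehat k|\le\widehat k(0)=1$. For $\theta\in\T$ and $x\in\R$, set
\[
\phi_j(x):=\frac{P_{N_j}(\theta+x/N_j)}{\sqrt{N_j}},\qquad
\psi_j(x):=\frac{P_{M_j}(\theta+x/N_j)}{\sqrt{N_j}},
\]
\[
T_j:=\int_\R\psi_j(x)e(-\rho x)k(x)\,dx
=\frac1{\sqrt{N_j}}\sum_{n\le M_j}a_ne(n\theta)\,\widehat k\Bigl(\rho-\frac n{N_j}\Bigr).
\]
Let $d\nu=dx/(1+x^2)$. Averaged over $\theta$, the squared $L^2(\nu)$-norms of $|\phi_j|-1$ and $|\psi_j|-\sqrt\rho$ tend to $0$, and $|T_j|^2$ is at most $2\eta+o(1)$. By Markov's inequality we may choose $\theta=\theta_j$ so that both norms tend to $0$ and $|T_j|^2\le5\eta$ for large $j$.

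Along a subsequence, $\phi_j\to\phi$ and $\psi_j\to\psi$ weakly in $L^2(\nu)$. All these functions have spectrum in $[0,1]$. They are therefore reproduced by convolution with a fixed Schwartz function, and the convergence is pointwise as well. Hence $\phi$ and $\psi$ are entire functions of exponential type with $|\phi|=1$ and $|\psi|=\sqrt\rho$ on $\R$. The function $\phi(z)\overline{\phi(\bar z)}$ is identically $1$, so $\phi$ has no zeros, and the same holds for $\psi$. Hadamard's theorem gives
\[
\phi(x)=\alpha e(\lambda x),\qquad\psi(x)=\alpha'e(\lambda'x),\qquad|\alpha|=1,\quad|\alpha'|=\sqrt\rho,
\]
with real $\lambda,\lambda'$.

The spectrum of $\psi$ lies in $[0,\rho]$ and that of $\phi-\psi$ lies in $[\rho,1]$. As $|\alpha|\ne|\alpha'|$, the point $\lambda'$ belongs to both spectra, so $\lambda'=\rho$. But then $T_j\to\alpha'$, and $\rho\le5\eta$, a contradiction.
\end{proof}

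\section{Blocks with disjoint spectra}\label{s:blocks}

The next statement combines Proposition~4.1 and Lemma~3.1 of \cite{OA1}.

\begin{Th}[OpenAI]\label{t:OA}
Let $0<\delta<1/20$. There exist a real trigonometric polynomial $F=\sum_{k\in\mathcal K}\widehat F(k)e(k\cdot y)$ on some torus $\T^d$, with $\mathcal K=-\mathcal K$ finite, a vector $v\in\R^d$ and points $\omega_1,\ldots,\omega_H\in\T^d$ with the following properties, where $\lambda_k:=k\cdot v$.
\begin{itemize}
\item $\|F\|_\infty\le1$ and $\|F\|_2\ge1-3\delta$.
\item $\lambda_k\ne0$, $\sum_{k\in\mathcal K}|\lambda_k|<1$ and $|\widehat F(k)|^2\le\frac{(1+\delta)^3}{1-\delta}|\lambda_k|$.
\item The closed arcs with centre $k\cdot\omega_h$ and length $|\lambda_k|/H$, for $k\in\mathcal K$ and $1\le h\le H$, are pairwise disjoint.
\end{itemize}
\end{Th}

As in \cite{OA1}, we sample $F$ along quadratic curves. We need to control the sums that stop inside a block, and these follow the Cornu spiral
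\[
\gamma(s):=e(-1/8)\int_{-\infty}^se(u^2/2)\,du,\qquad\gamma(+\infty)=1.
\]
Let
\[
\Gamma:=\bigl\{z\in\C:\ |z|\le1.2\ \text{ and }\ \min(|z|,|1-z|)\le0.5\bigr\}.
\]
This set is invariant under conjugation and contains $0$ and $1$.

\begin{Lemma}\label{l:cornu}
For every real $s$ we have $\gamma(s)\in\Gamma$.
\end{Lemma}

\begin{proof}
We have $\gamma(-s)=1-\gamma(s)$. For $s>0$, moving the contour to $u^2=s^2+iy$ gives
\[
|1-\gamma(s)|\le\frac12\int_0^\infty\frac{e^{-\pi y}}{|s^2+iy|^{1/2}}\,dy\le\min\Bigl(\frac12,\frac1{2\pi s}\Bigr).
\]
It remains to show that $|\gamma(s)|\le1.2$ for $0\le s\le0.8$. Here $\gamma(s)=\frac12+\int_0^se^{i\varphi(u)}du$ with $\varphi(u)=\pi(u^2-\frac14)$. On $[0,0.8]$ we have $|\varphi|<1.226$, whence $0<\cos\varphi\le1-0.44\varphi^2$. Also $\int_0^{0.8}\varphi^2>0.298$. So $0<\operatorname{Re}\gamma(s)<1.17$. Moreover,
\[
|\operatorname{Im}\gamma(s)|\le\max\Bigl(\int_0^{0.5}|\varphi|,\int_{0.5}^{0.8}|\varphi|\Bigr)=\frac\pi{12}<0.262,
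\]
and $1.17^2+0.262^2<1.2^2$.
\end{proof}

We use two standard estimates for a real function $f$ with monotone derivative on an interval. If $f'$ stays at distance at least $\lambda>0$ from $\Z$, then $\sum e(f(n))=O(1/\lambda)$ (Kusmin--Landau, \cite[Theorem~2.1]{GK}). If $|f'|\le1/2$, then $\sum e(f(n))=\int e(f)+O(1)$ \cite[Lemma~4.8]{Ti}. By partial summation, both remain valid with a weight that is bounded and of bounded variation.

\begin{Prop}\label{p:blocks}
Let $\vep>0$ and let $G$ be a sufficiently large integer. There are pairwise disjoint sets $E_1,\ldots,E_G\subset\T$ with the following property. For each $g\le G$ and each sufficiently large $\ell$, there exist $b=b_{g,\ell}\in[-1,1]^\ell$ and $\beta=\beta_{g,\ell}:\T\to\C$ such that
\begin{itemize}
\item[\rm(i)] $\sum_{0\le n<\ell}b(n)^2\ge(1-\vep)\ell$;
\item[\rm(ii)] $|\beta|\le(1+\vep)\sqrt{G\ell}$, and $\beta=0$ outside $E_g$;
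\item[\rm(iii)] for all $\theta$ and $0\le m\le\ell$, there is $z\in\Gamma$, equal to $1$ if $m=\ell$, with
\[
\sum_{0\le n<m}b(n)e(n\theta)=z\beta(\theta)+O(1).
\]
\end{itemize}
The implied constant depends only on $\vep$ and $G$.
\end{Prop}

\begin{proof}
Apply Theorem~\ref{t:OA} with $\delta$ small in terms of $\vep$. Put $r=\lceil G/H\rceil$ and $\kappa_k=\lambda_k/(rH)$. For large $G$ we have $rH\le(1+\delta)G$. Select $G$ of the $rH$ points
\[
\omega_h+\frac{2j-1-r}{2rH}\,v\qquad(1\le h\le H,\ 1\le j\le r)
\]
and call them $\xi_1,\ldots,\xi_G$. Let $J_{k,g}$ be the open arc with centre $k\cdot\xi_g$ and length $|\kappa_k|$. These arcs arise from cutting the arcs of Theorem~\ref{t:OA} into $r$ equal parts, so they are pairwise disjoint. Set $E_g=-\bigcup_kJ_{k,g}$.

Fix a smooth $\chi:\R\to[0,1]$, supported in $[c_1,1-c_1]$ for some $c_1>0$, with $\int\chi^2\ge1-\delta$. Define
\[
b(n):=\chi\Bigl(\frac n\ell\Bigr)\,F\Bigl(n\xi_g+\frac{\ell}{2rH}\Bigl(\frac n\ell-\frac12\Bigr)^2v\Bigr).
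\]
Then $b(n)=\chi(n/\ell)\sum_k\widehat F(k)e(f_k(n))$, where $f_k$ is quadratic and
\[
f_k'(n)=k\cdot\xi_g+\kappa_k(n/\ell-1/2)\in\overline{J_{k,g}}\pmod 1.
\]
For $k\ne k'$, the derivative of $f_k-f_{k'}$ stays away from $\Z$. Kusmin--Landau therefore gives $\sum b(n)^2=\ell\|F\|_2^2\int\chi^2+O(1)$, which proves (i).

Now fix $\theta$ and consider $\Sigma_k=\sum_{0\le n<m}\chi(n/\ell)e(f_k(n)+n\theta)$. Suppose first that $-\theta\notin J_{k,g}$. Then $f_k'+\theta$ is at distance at least $c_1|\kappa_k|$ from $\Z$ on the support of the weight, so $\Sigma_k=O(1)$. This covers all $k$ if $\theta\notin E_g$, in which case we put $\beta(\theta)=0$.

If $\theta\in E_g$, it covers all $k$ but one. For the remaining $k$, write $-\theta\equiv k\cdot\xi_g+\kappa_k(x_0-\frac12)$ with $0<x_0<1$. As $|\kappa_k|<1/2$, we get
\[
\Sigma_k=\zeta\ell\int_0^{m/\ell}\chi(x)\,e\bigl(\ell\kappa_k(x-x_0)^2/2\bigr)\,dx+O(1),
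\]
where $|\zeta|=1$ and $\zeta$ does not depend on $m$. The function $(\chi(x)-\chi(x_0))/(x-x_0)$ is bounded in $C^1$, uniformly in $x_0$. One integration by parts thus shows that replacing $\chi(x)$ by $\chi(x_0)$ changes $\Sigma_k$ by $O(1)$. If $\chi(x_0)\ne0$, then $c_1\le x_0\le1-c_1$. So at a further cost $O(1)$ we may extend the integral to $-\infty$, and also to $+\infty$ when $m=\ell$. By Lemma~\ref{l:cornu},
\[
\Sigma_k=\zeta\,e(\pm1/8)\,\chi(x_0)\sqrt{\ell/|\kappa_k|}\;z+O(1),
\]
where $\pm$ is the sign of $\kappa_k$, $z\in\Gamma$, and $z=1$ if $m=\ell$. Let $\beta(\theta)$ be $\widehat F(k)$ times the coefficient of $z$. Then (iii) holds, and $|\beta|^2\le\frac{(1+\delta)^3}{1-\delta}rH\ell$ gives (ii).
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

The inequalities \eqref{main1} follow quickly from Section~\ref{s:partial}. Most of the work goes into \eqref{main2}, and the plan is as follows. The blocks of Proposition~\ref{p:blocks} come in $G$ \emph{colours}, and a given frequency $\theta$ feels only one colour. In each colour we place clusters at geometrically increasing scales, as happens for each frequency in the series $\sum e^{icn\log n}e(n\theta)$ of \cite{HL}. A cluster consists of several signed copies of one block, starting at the terms of an arithmetic progression, so that its copies partly cancel. The long pauses of one colour are filled by the others. Section~\ref{s:prog} provides the packing needed to fill almost all positions, and Section~\ref{s:round} turns the result into signs. The construction is carried out in Section~\ref{s:constr} and evaluated in Section~\ref{s:pattern}. The equivalence of (a), (b) and (c) is proved last.

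\subsection{The lower bounds}

Let $V_N=\sum_{h\ne0}|c_N(h)|^2=N^2/\MF(P_N)$, and suppose that $V_N\le vN^2$ for all large $N$. Since $|h|\le N-1$, Corollary~\ref{c:identity} gives
\[
(1+o(1))\frac{X^4}{12}\le v\sum_{N\le X}(2X-N)N^2+O(X)=(1+o(1))\frac{5vX^4}{12}.
\]
So $v\ge1/5$, which is the second inequality in \eqref{main1}.

Next, suppose that $g_N:=|P_N|^2\le AN$ for all large $N$. The Bernstein--Szeg\H{o} inequality \cite[Section~5.1]{BE} states that a real trigonometric polynomial $T$ on $\T$ of degree at most $N$ satisfies $(T'/2\pi N)^2+T^2\le\|T\|_\infty^2$. For $T=g_N-AN/2$ this gives $(g_N'/2\pi N)^2\le g_N(AN-g_N)$. Integrating, we obtain
\[
\sum_{h\ne0}\Bigl(1+\frac{h^2}{N^2}\Bigr)|c_N(h)|^2\le(A-1)N^2.
\]
For $\alpha,y\ge0$, the Cauchy--Schwarz inequality yields
\[
2(\alpha+Ny)=\alpha(1+y^2)+\alpha(1-y^2)+2Ny\le\bigl(\alpha+\sqrt{\alpha^2+N^2}\bigr)(1+y^2).
\]
Use this with $\alpha=2X-2N+1$ and $y=|h|/N$ in Corollary~\ref{c:identity}, divide by $X^4$ and let $X\to\infty$. We find
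\[
\frac1{12}\le(A-1)\int_0^1x^2\Bigl(1-x+\frac12\sqrt{4(1-x)^2+x^2}\Bigr)dx\le\frac{A-1}4,
\]
where the last step uses $\sqrt u\le(1+u)/2$. Hence $A\ge4/3$, which is the first inequality.

If the third inequality failed for every $c>0$, we could find unimodular sequences and lengths $M_j\to\infty$ contradicting Proposition~\ref{p:local} with $N_j=2M_j$.

\subsection{Progressions in a random partition}\label{s:prog}

We recall the theorem of Pippenger and Spencer \cite{PS}. Fix $L\ge2$ and let $t\to\infty$. Suppose that an $L$-uniform hypergraph has all degrees $(1+o(1))t$, and that any two vertices lie in $o(t)$ common edges. Then its edges can be partitioned into $(1+o(1))t$ matchings.

\begin{Lemma}\label{l:prog}
Fix $L\ge2$, $W\ge1$ and $\vep\in(0,1)$. For each large prime $q$ there is a partition $\Z/q\Z=A_1\cup\dots\cup A_W$ with the following property. For all $w_1,\ldots,w_L\in\{1,\ldots,W\}$, there are $D:=\lfloor(1-\vep)q/W\rfloor$ pairs $(x_j,y_j)$ such that, for each $i\le L$, the $D$ residues $x_j+(i-1)y_j$ are distinct elements of $A_{w_i}$.
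\end{Lemma}

\begin{proof}
Assign the residues to the $W$ classes independently and uniformly. Fix $w_1,\ldots,w_L$, $i$ and $x$. Let $Z$ be the number of $y\ne0$ such that $x+(i'-i)y\in A_{w_{i'}}$ for all $i'\ne i$. Its mean is $t=(q-1)W^{1-L}$, and reassigning one residue changes it by at most $L$. By the bounded differences inequality and a union bound, some partition has $Z=t+O(q^{2/3})$ for all choices, and $|A_w|=q/W+O(q^{2/3})$ for all $w$.

Consider the hypergraph with vertices $(i,x)$, $x\in A_{w_i}$. Its edges are the sets $\{(i,x+(i-1)y):i\le L\}$, $y\ne0$, all of whose elements are vertices. All degrees are $(1+o(1))t$, and two vertices lie in at most one edge. There are $(1+o(1))tq/W$ edges, so one of the matchings given by the theorem has at least $(1-o(1))q/W$ edges.
\end{proof}

\subsection{Rounding with control of all partial sums}\label{s:round}

For $u\in\R^M$, put $\|u\|_*:=\max_{m,\theta}\bigl|\sum_{n\le m}u_ne(n\theta)\bigr|$. The following lemma is a version for $\|\cdot\|_*$ of the rounding lemma of \cite{OA1}, with the same dyadic scheme.

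It rests on Spencer's method \cite{Sp}, in the form given by Lovett and Meka \cite{LM}. Let $v_j\in\R^s$, $x^0\in[-1,1]^s$, and let $c_j\ge0$ satisfy $\sum_je^{-c_j^2/16}\le s/16$. Then there is $x\in[-1,1]^s$, with at least $s/2$ coordinates equal to $\pm1$, such that $|\langle x-x^0,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$. (Their approximation parameter is removed by compactness.)

\begin{Lemma}\label{l:round}
Let $M=2^r$ and $X\in[-1,1]^M$, with $\sum_n(1-|X_n|)\le\vep M$. There is $a\in\{-1,1\}^M$ such that $\|a-X\|_*\ll1+\vep^{1/5}\sqrt M$, with an absolute constant.
\end{Lemma}

\begin{proof}
We first show that every set $A$ of $s$ indices carries signs $\xi_n$ such that, with $\xi=0$ outside $A$,
\begin{equation}\label{e:colour}
\|\xi\|_*\ll\sqrt M\,(s/M)^{1/5}.
\end{equation}
For each dyadic interval $I$ of length $M2^{-k}$, take $10|I|$ equally spaced points $\theta$. By Bernstein's inequality, the maximum of a polynomial with frequencies in $I$ is at most twice its maximum at these points. As vectors $v_j$ we use the real and imaginary parts of $(e(n\theta)\mathbf 1_I(n))_{n\in A}$. For each $k$ there are $20M$ of them, each of norm at most $(sM2^{-k})^{1/4}$. The thresholds $c_j=4\sqrt{\log(640\cdot2^kM/s)}$ are admissible. An initial segment is a union of dyadic intervals of different lengths, so
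\[
\|x-x^0\|_*\ll\sum_{k\ge0}(sM2^{-k})^{1/4}\sqrt{k+\log(2M/s)}\ll\sqrt M(s/M)^{1/5}.
\]
Start from $x^0=0$ and repeat on the coordinates not yet equal to $\pm1$. Their number drops by a factor of at least two at each step, and \eqref{e:colour} follows.

Now write $X_n=d_n(1-2p_n)$ with $d_n=\pm1$ and $0\le p_n\le1/2$. Round each $p_n$ down to a multiple of $2^{-r}$, which changes $X$ by at most $2$ in the norm $\|\cdot\|_*$. For $h=r,r-1,\ldots,1$, let $A_h$ be the set of $n$ for which the current $p_n$ is an odd multiple of $2^{-h}$. Take $\xi$ from \eqref{e:colour} for $A_h$, changing its global sign if necessary so that $\sum d_n\xi_n\le0$. Replace $p_n$ by $p_n+2^{-h}d_n\xi_n$.

The $p_n$ stay in $[0,1]$, become multiples of $2^{1-h}$, and their sum never increases. In particular, $|A_h|\le2^h\vep M$. At the end $p_n\in\{0,1\}$, and we put $a_n=d_n(1-2p_n)$. The total error of these steps is $\ll\sum_h2^{-h}\sqrt M(2^h\vep)^{1/5}\ll\vep^{1/5}\sqrt M$.
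\end{proof}

\subsection{From a finite pattern to an infinite sequence}\label{s:constr}

Given signs $\sigma_1,\ldots,\sigma_L$, set $p_i(w):=\sum_{j\le i}\sigma_jw^{j-1}$, $p_0:=0$, and
\[
m_i:=\max\bigl\{|p_{i-1}(w)+z\sigma_iw^{i-1}|:\ |w|=1,\ z\in\Gamma\bigr\}.
\]
The definition of $\Gamma$ gives
\begin{equation}\label{e:mi}
m_i\le\|p_{i-1}\|_\infty+1.2\quad\text{and}\quad m_i\le\max\bigl(\|p_{i-1}\|_\infty,\|p_i\|_\infty\bigr)+0.5.
\end{equation}

\begin{Prop}\label{p:constr}
Let $L\ge2$ and $R>1$. Let $0<t_1<\dots<t_L$ be an arithmetic progression with $t_L<Rt_1$ and
\begin{equation}\label{e:adm}
m_i+\frac{\|p_L\|_\infty}{\sqrt R-1}\le\sqrt{t_i}\qquad(1\le i\le L).
\end{equation}
Then $C_\pm\le C_0$, where $C_0^2:=\log R\big/\sum_{i\le L}t_i^{-1}$.
\end{Prop}

\begin{proof}
Let $0<\vep<\min(t_2-t_1,\ Rt_1-t_L)$ be small. Constants in $O(\vep)$ depend only on the data in the statement. Choose an integer $K$, large in terms of $\vep$, and put
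\[
u_c:=R^{c/K},\qquad I_{c,i}:=[t_iu_c,(t_i+\vep)u_c],\qquad W:=\lceil K\vep/C_0^2\rceil+L.
\]
Here $1\le i\le L$, and $c$ runs over the integers $c\ge c_0$, with $c_0$ chosen last. We may assume that $W\le(1+\vep)K\vep/C_0^2$ and $R^{1/K}-1\le(1+\vep)(\log R)/K$.

\emph{Placing the blocks.} A real number lies in at most
\[
\sum_{i\le L}\Bigl(\frac{K}{\log R}\log\Bigl(1+\frac\vep{t_i}\Bigr)+1\Bigr)\le W
\]
of the intervals $I_{c,i}$. Going through them in order of their left endpoints, we can therefore give them labels $w(c,i)\in\{1,\ldots,W\}$ so that intervals with the same label are disjoint.

Take $q$, $D$ and $A_1,\ldots,A_W$ from Lemma~\ref{l:prog}, with $q$ so large that Proposition~\ref{p:blocks} applies to $G=KD$. We index the colours by the pairs $g=(c\bmod K,\,j)$ with $1\le j\le D$. Put $\ell_c:=\lfloor\vep u_c/q\rfloor-L$, and take $c_0$ so large that the blocks $b_{g,\ell_c}$ exist for $c\ge c_0$.

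For each $c$, Lemma~\ref{l:prog} applied to the labels $w(c,1),\ldots,w(c,L)$ gives $D$ pairs of residues. Represent them by integers
\[
x_{c,j}\in[t_1u_c,\ t_1u_c+q),\qquad y_{c,j}\in[(t_2-t_1)u_c,\ (t_2-t_1)u_c+q).
\]
With $g=(c\bmod K,j)$, define
\[
X_{x_{c,j}+(i-1)y_{c,j}+qn}:=\sigma_i\,b_{g,\ell_c}(n)\qquad(0\le n<\ell_c).
\]
We call this the \emph{copy} $(c,j,i)$. Its positions lie in $I_{c,i}$ and in one residue class belonging to $A_{w(c,i)}$. Two different copies use different residue classes or disjoint intervals, so the definition is consistent. Put $X_n=0$ at all other positions.

\emph{The sequence $X$ is close to a sequence of signs.} For large $U$,
\[
\sum_{c:\,u_c\le U}\ell_c\ge\frac\vep q\cdot\frac U{R^{1/K}-1}-O(\log U).
\]
Apply this with $U=N/(t_i+\vep)$ and use Proposition~\ref{p:blocks}(i). For large $N$ we obtain
\begin{equation}\label{e:energy}
\sum_{n\le N}X_n^2\ge(1-O(\vep))\,\frac{D\vep K}{q\log R}\sum_{i\le L}\frac N{t_i}
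\ge(1-O(\vep))\frac{K\vep}{WC_0^2}\,N\ge(1-O(\vep))N.
\end{equation}

\emph{The partial sums of $X$.} Since $D\le q/W$, the amplitudes satisfy
\[
|\beta_{g,\ell_c}|\le(1+\vep)\sqrt{KD\ell_c}\le(1+\vep)\sqrt{K\vep u_c/W}\le(1+\vep)C_0\sqrt{u_c}.
\]
Fix $N$ and $\theta$. Only $O(\log N)$ copies meet $[1,N]$. By Proposition~\ref{p:blocks}(iii), applied at the frequency $q\theta$, the copies whose colour $g$ has $q\theta\notin E_g$ contribute $O(\log N)$ in total to $\sum_{n\le N}X_ne(n\theta)$.

At most one colour $g=(c'\bmod K,j)$ remains, and we may assume that one of its copies meets $[1,N]$. Let $c\equiv c'\pmod K$ be maximal with $t_1u_c\le N$, and then let $i$ be maximal with $t_iu_c\le N$. By the choice of $\vep$, the copies $(c,j,i')$ with $i'<i$ lie in $[1,N]$. So do all copies of colour $g$ with indices $c-K,c-2K,\ldots$ The copies $(c,j,i')$ with $i'>i$, and those of colour $g$ with index larger than $c$, do not meet $[1,N]$.

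With $w=e(y_{c,j}\theta)$, the copies with index $c$ contribute
\[
e(x_{c,j}\theta)\,\beta_{g,\ell_c}(q\theta)\bigl(p_{i-1}(w)+z\sigma_iw^{i-1}\bigr)+O(1)
\]
for some $z\in\Gamma$. In the same way, those with index $c-sK$ contribute at most $(1+\vep)C_0\sqrt{u_cR^{-s}}\,\|p_L\|_\infty+O(1)$ in modulus. Summing over $s\ge1$ and using \eqref{e:adm}, we get
\begin{equation}\label{e:sup}
\begin{aligned}
\Bigl|\sum_{n\le N}X_ne(n\theta)\Bigr|
&\le(1+\vep)C_0\sqrt{t_iu_c}+O(\log N)\\
&\le(1+\vep)C_0\sqrt N+O(\log N),
\end{aligned}
\end{equation}
uniformly in $\theta$.

\emph{Rounding.} As $1-|X_n|\le1-X_n^2$, the estimate \eqref{e:energy} lets us apply Lemma~\ref{l:round}, with $O(\vep)$ in place of $\vep$, on each interval $[2^r,2^{r+1})$ with $r$ large. Choose the finitely many remaining signs arbitrarily. The resulting $a\in\{-1,1\}^\N$ has all its partial sums within $O(\vep^{1/5})\sqrt N+O(\log N)$ of those of $X$. By \eqref{e:sup}, $C(a)\le C_0+O(\vep^{1/5})$. It remains to let $\vep\to0$.
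\end{proof}

\subsection{A pattern of length eight}\label{s:pattern}

We take
\[
\sigma=(1,1,-1,1,-1,-1,-1,1),\qquad R=121,\qquad t_i=2.56+4.3(i-1).
\]
For $i\le7$ we bound $\|p_i\|_\infty^2$ by $i$ plus twice the sum of the moduli of its autocorrelations at positive shifts. For $i=8$, write $p_8=p_4-w^4\tilde p$ with $\tilde p=1+w+w^2-w^3$. Then $|p_4|^2+|\tilde p|^2=8$ on the unit circle, so $\|p_8\|_\infty\le4$. The bounds for $m_i$ in the table come from \eqref{e:mi}.
\[
\begin{array}{c|l|c|c|c}
i&\text{autocorrelations of }p_i&\|p_i\|_\infty^2\le&m_i\le&\sqrt{t_i}\ge\\\hline
1&&1&1.2&1.6\\
2&1&4&2.2&2.61\\
3&0,-1&5&2.74&3.34\\
4&-1,0,1&8&3.33&3.93\\
5&-2,1,0,-1&13&4.03&4.44\\
6&-1,0,1,-2,-1&16&4.5&4.90\\
7&0,1,0,-1,-2,-1&17&4.63&5.32\\
8&&16&4.63&5.71
\end{array}
\]
Since $\|p_8\|_\infty/(\sqrt R-1)\le0.4$, condition \eqref{e:adm} holds. Finally, $\sum_it_i^{-1}>0.848$ and $\log121<4.796$, so $C_0^2<5.66<2.38^2$. Proposition~\ref{p:constr} now gives \eqref{main2}.

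\subsection{Sets of flat lengths}

Clearly (a) implies (b), and Proposition~\ref{p:local} shows that (b) implies (c).

Assume (c). Cut $\mathcal N$ into groups wherever the ratio of two consecutive elements exceeds $2$. If a group contains $A$ and an element larger than $(1+\vep)A$, then the first such element is at most $2(1+\vep)A$. By (c), this happens for only finitely many $A$. So the groups are finite, and their extreme elements $A_j\le B_j$ satisfy $B_j/A_j\to1$. Condition (c) also gives $A_{j+1}/B_j\to\infty$.

By the main theorem of \cite{OA2}, for every $\vep>0$ and every sufficiently large $n$, some polynomial with $n$ consecutive coefficients $\pm1$ has modulus between $(1-\vep)\sqrt n$ and $(1+\vep)\sqrt n$ everywhere. On $(B_{j-1},A_j]$, with $B_0=0$, we place such a polynomial, with $\vep=\vep_j\to0$. On $(A_j,B_j]$ we place an initial segment of the Rudin--Shapiro sequence. Then $\|P_{B_j}\|_\infty\ll\sum_{i\le j}\sqrt{B_i}\ll\sqrt{B_j}$. Hence, uniformly in $\theta$ and in $A_j\le N\le B_j$,
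\[
|P_N(\theta)|=(1+o(1))\sqrt{A_j-B_{j-1}}+O\bigl(\sqrt{B_{j-1}}+\sqrt{B_j-A_j}\bigr)=(1+o(1))\sqrt N.
\]
This gives (a), and all parts of the Main Theorem are established.

\section{Further properties of the constant $C_\pm$}\label{s:further}

The pattern in Section~\ref{s:pattern} was chosen so that it can be checked by hand. Nothing is lost in Proposition~\ref{p:constr} itself.

\begin{Cor}
The constant $C_\pm$ is the infimum of the numbers $C_0$ over all finite data $(\sigma,R,t)$ satisfying the assumptions of Proposition~\ref{p:constr}.
\end{Cor}

\begin{proof}
Let $C>C_\pm$, and choose a sequence of signs $a$ with $C(a)<C$. Take $\sigma=(a_1,\ldots,a_L)$. By \eqref{e:mi}, there is $i_0$, independent of $L$, such that $m_i+1\le C\sqrt{i+i_0}$ for all $i\le L$. Put $t_i=C^2(i+i_0)$ and $R=BL$. If the constant $B$ is large enough, then $t_L<Rt_1$ and $\|p_L\|_\infty\le\sqrt R-1$ for all $L\ge2$, so the assumptions hold. As $L\to\infty$,
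\[
C_0^2=\frac{C^2\log(BL)}{\sum_{i\le L}(i+i_0)^{-1}}\longrightarrow C^2.\qedhere
\]
\end{proof}

For a single length, signs and arbitrary unimodular coefficients have the same optimal constant, namely $1$. We do not know whether they still agree for a whole series: is $C_\pm$ equal to the infimum of $C(a)$ over all unimodular sequences?

\end{document}
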